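\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\crefname{algocf}{Algorithm}{Algorithms}
\Crefname{algocf}{Algorithm}{Algorithms}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\hw}{\hat w}
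\newcommand{\hs}{\hat s}
\newcommand{\hh}{\hat h}

\title{Near-Optimal Quantum Evaluation of Unknown Game Trees\\ via Pooled Size Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the quantum query complexity of evaluating a two-player game tree whose shape is unknown and must be explored from the root.
For trees with $T$ nodes and depth $n$, our algorithm makes
\[
  O\bigl(\sqrt{Tn}\,\log^5 T\bigr)
\]
queries, and $\Omega(\sqrt{Tn})$ queries are necessary whenever $2\log T\le n\le T/2$.
The previous bound, due to Ambainis and Kokainis, was $T^{1/2+o(1)}$ and required depth $T^{o(1)}$.
For games of polynomial length we obtain running time $\sqrt T$ times a polynomial, in polynomial space.

Optimal algorithms for known formulas are tuned to the sizes of all subtrees.
We show that these sizes can be estimated during the evaluation, in such a way that a wrong estimate affects the cost but never the answer.
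All subtrees hanging off a path are estimated together, from one small sample.

The method extends to weighted trees, to nodes with unknown computation times, and to minimax values.
It cannot be combined with pruning in general: for every $\varepsilon>0$ there are trees of depth $O(\log C)$ on which alpha--beta search visits at most $C$ nodes and quantum algorithms need $\Omega(C^{1-\varepsilon})$ queries.
\end{abstract}

\section{Introduction}

Deciding the winner of a two-player game amounts to evaluating an AND-OR tree, and this is one of the basic problems with a quantum speed-up.
Farhi, Goldstone and Gutmann \cite{FGG} found a square-root algorithm for the complete binary tree.
It was extended to arbitrary formulas \cite{ACRSZ}, and the quantum query complexity of every read-once AND-OR formula with $N$ leaves is now known to be $\Theta(\sqrt N)$ \cite{BS,Rei}.

These algorithms are built for one fixed formula.
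Only the values of the leaves are input, and the coefficients of the algorithm are computed beforehand from the sizes of the subformulas.
A game is presented differently.
One has a starting position and a move generator, and lines of play end at depths that cannot be predicted.
Computing the subtree sizes by traversal is then as expensive as solving the game classically.

For search, that is, for trees with OR nodes only, an unknown shape is well understood.
Building on the electric-network walk of Belovs \cite{Bel}, Montanaro \cite{Mon} showed that $O(\sqrt{Tn})$ queries suffice for a tree with $T$ nodes and depth $n$.
Vihrovs \cite{Vih} extended this to nodes with different computation times.
In these walks every coefficient depends only on a node and its neighbours.

Game trees of unknown shape were studied by Ambainis and Kokainis \cite{AK}, who evaluate them with $T^{1/2+o(1)}$ queries provided that $n=T^{o(1)}$.
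To our knowledge this bound has not been improved since 2017.
Their algorithm has $c$ levels of recursion.
Each level writes down an explicit tree with up to about $nT^{1/c}$ nodes and loses a factor that grows with $n$.
In the typical case $T=2^{\Theta(n)}$, no choice of $c$ makes the overhead polynomial in $n$.
Later composition frameworks \cite{CKKSW,JP,Cor} obtain their weights from costs that are known in advance.
Likewise, the recent speed-up of Verclytte and Jakubik \cite{VJ} for recursions that maximise and add assumes a static branching structure.
This leaves the question: \emph{is evaluating an unknown game tree any harder than searching it?}

We show that, up to polylogarithmic factors, it is not.
The result holds for every depth and every branching factor.

\subsection{The Engine: Node Sampler + Rectangle Packing $\Rightarrow$ Formula Weights}
\label{sec:engine}

\paragraph{Setup.}
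The weights used for a known formula have a simple picture.
Give every subtree a rectangle whose area is its size.
At an AND node, cut the rectangle so that the children keep its height and share its width.
At an OR node, let them keep the width and share the height.
A proof that the value is $1$ retains all children of an AND node and one child of an OR node, so the widths of its leaves add up to at most the width of the root.
A proof that the value is $0$ has the same property for heights.
The quantum cost is the geometric mean of the two totals, which is the square root of the area.

\paragraph{Cutting from a sample.}
We draw this picture without knowing the tree.
A subtree of size $s$ is told one side of its rectangle and proceeds in two steps.
\begin{enumerate}[(i)]
\item \emph{Survey.} Estimate $s$ and draw polylogarithmically many almost uniform nodes. This takes $\widetilde O(\sqrt{sn})$ queries.
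\item \emph{Cut.} Follow the majority of the samples downwards until at most half of them remain. Cut the rectangle along this path as if the sample were exact. Tell each subtree that leaves the path only the side which it inherits, and let it determine the other side itself.
\end{enumerate}
The pieces overflow the rectangle by a factor $1+O(1/\log T)$, and there are $O(\log T)$ levels.
The total overflow is therefore a constant factor.

\subsection{Main Results}

\paragraph{1. Game trees of unknown shape.}
An AND-OR tree with at most $T$ nodes, depth at most $n$ and arbitrary degrees can be evaluated with
\[
  O\bigl(\sqrt{Tn}\,\log^5T\bigr)
  \qquad\text{(\Cref{thm:unweighted})}
\]
queries.
The number of qubits, and the number of gates per query, are polynomial in $n$ and in the length of a position.
No quantum random access memory is used.

\paragraph{2. Weighted trees.}
More generally, let the nodes of a binary tree carry positive integer weights of total at most $W$, and let the reciprocal weights along every root-to-leaf path sum to at most $R$, where $R\ge1$.
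Then
\[
  O\bigl(\sqrt{WR}\,\log^5W\bigr)
  \qquad\text{(\Cref{thm:main})}
\]
queries suffice.
Apart from the logarithms, this is the electric-network bound for search.

\paragraph{3. Applications.}
The maximum depth can be replaced by the average depth, and nodes may take unknown times to compute.
We also obtain minimax values, optimal moves, and a quadratic speed-up for exhaustive backtracking on quantified Boolean formulas (\Cref{sec:apps}).

\paragraph{4. Lower bounds.}
The factor $\sqrt{Tn}$ is necessary, by a standard argument (\Cref{thm:lower}).
Moreover, $T$ cannot be replaced by the number $C$ of nodes that alpha--beta pruning visits.
No bound of the form $C^{1-\varepsilon}\poly(n)$ holds (\Cref{thm:alphabeta}).

\begin{table}[H]
\centering
\caption{Quantum query bounds for AND-OR trees given by local exploration.}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lccc@{}}
\toprule
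Parameters & This work & Baseline & Section\\
\midrule
size $T$, depth $n$ & $O(\sqrt{Tn}\log^5T)$ & $T^{1/2+o(1)}$ if $n=T^{o(1)}$ \cite{AK} & \ref{sec:degree}\\
weight $W$, resistance $R$ & $O(\sqrt{WR}\log^5W)$ & $O(\sqrt{WR})^\dagger$ \cite{Bel} & \ref{sec:total}\\
node times $t_u$, depth $D$ & $\widetilde O\bigl((D\sum_u t_u^2)^{1/2}\bigr)$ & $\widetilde O\bigl((D\sum_u t_u^2)^{1/2}\bigr)^\dagger$ \cite{Vih} & \ref{sec:times}\\
$C$ nodes visited, depth $n$ & not $C^{1-\varepsilon}\poly(n)$ & $\widetilde O(\sqrt C\,n^{3/2})^\dagger$ \cite{AK} & \ref{sec:pruning}\\
\bottomrule
\multicolumn{4}{@{}l@{}}{\footnotesize ${}^\dagger$\,For trees with OR nodes only.}
\end{tabular}
\end{table}

\section{Overview and Roadmap}

Two points in \Cref{sec:engine} need justification.
The estimates must be usable inside a recursive quantum algorithm, and a small sample must suffice for a long path.

\subsection{The Interface: Referees and Stakes}

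A recursion with $\Theta(\log T)$ levels cannot afford to lose a constant factor per level, since this would change the exponent of $T$.
We therefore never evaluate a subtree by a separate algorithm.
Instead we describe a \emph{referee}, who accompanies a single play of the game and may run quantum experiments between moves.
At every step the referee sets a \emph{stake} $\lambda$, and the step costs one player $\lambda$ and the other $1/\lambda$.
We show that any referee can be compiled into one quantum walk, whose query complexity is the geometric mean of the two players' expected costs.
The experiments influence only the stakes, so they need not give the same answer twice, or even a correct one.
After this compilation, the remaining analysis is classical probability together with one sampling lemma.

The ingredients of the compilation are known.
Our two witnesses are the currents and potentials of a series-parallel network, as in Jeffery and Kimmel \cite{JK}.
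Branching on an auxiliary computation at additive cost appears in Childs et al.\ \cite{CKKSW}.
Charging subroutines by their average cost is developed in \cite{Jef,BJY,JP}.
Verclytte and Jakubik \cite{VJ} combine such averaging with heavy paths in a known recursion.
Our main contribution is the referee, which finds the paths and the weights by itself.

\subsection{Why the Side Trees Must Be Pooled}

A path may have $n$ side trees, of sizes $s_1,\ldots,s_n$.
Running the size estimator of \cite{AK} on each costs $\sum_j\sqrt{s_jn}$, which can exceed our budget of about $(n\sum_js_j)^{1/2}$ by a factor $\sqrt n$.
We sample from their union instead.
Pooling subinstances in this way, so as to pay the root of a sum in place of a sum of roots, is the device used for approximate counting by Clinch, Gaspers, Mackenzie and Wang \cite{CGMW}.

Here we need more than the total, and most side trees receive no sample at all.
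This is why a side tree is told only the side that it inherits.
That side depends only on cumulative sizes along the path, and a small sample estimates all of those at once.

\subsection{Structure of the Paper}

\Cref{sec:prelim} fixes the model.
\Cref{sec:referee} defines referees and compiles them into algorithms.
\Cref{sec:construction} constructs our referee and proves the weighted theorem.
\Cref{sec:apps} derives the applications, and \Cref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}

Logarithms are binary, and $\widetilde O$ hides polylogarithmic factors.
Algorithms may err with probability $1/3$.

\paragraph{Game trees.}
A \emph{position} is a string $p\in\{0,1\}^\ell$.
Its \emph{record} consists of a type in $\{\vee,\wedge,0,1\}$, a weight $w(p)\in\{1,\ldots,2^\ell\}$ and, for the types $\vee$ and $\wedge$, an ordered list of one or two successor positions.
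A \emph{query} adds the record of $p$ bitwise to a second register.
Larger degrees are treated in \Cref{sec:degree}.

A given root position generates a tree $\cT$, which is promised to have depth at most a given number $n\ge1$.
A node is a sequence of moves from the root, stored together with the positions visited.
It has the type and weight of its last position.
Nothing is promised about unreachable positions.
Nodes of type $0$ or $1$ are leaves, and the task is to compute the Boolean value of the root.

We write $\cT_v$ for the subtree at $v$.
For a set $A$ of nodes put $w(A)=\sum_{u\in A}w(u)$, and let $s(v)=w(\cT_v)$.

\begin{definition}[Bounded tree]
Let $W\ge2$ and $R\ge1$.
The tree is \emph{$(W,R)$-bounded} if $w(\cT)\le W$ and $\sum_{u\in P}1/w(u)\le R$ for every root-to-leaf path $P$.
\end{definition}

\begin{definition}[Certificate]
A \emph{$1$-certificate} of $\cT_v$ is a connected set of nodes of $\cT_v$ that contains $v$, all children of each of its $\wedge$-nodes, exactly one child of each of its $\vee$-nodes, and no leaf of type $0$.
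A \emph{$0$-certificate} is defined by exchanging $\wedge$ with $\vee$ and $0$ with $1$.
\end{definition}

By induction, $\cT_v$ has a $b$-certificate exactly when its value is $b$.

\paragraph{Gates.}
We may assume $R\le n+1$ and $W\le2^{n+\ell+1}$.
``Polynomial'' means polynomial in $n$ and $\ell$.
We describe circuits with exact rotations by efficiently computable angles.
Approximating these over a fixed gate set, in the final algorithm, costs a polynomial factor in gates and an arbitrarily small constant in the error probability.

\subsection{Hoeffding's Inequality}

In $N$ independent trials, the frequency of an event differs from its probability by more than $\eta$ with probability at most $2\exp(-2N\eta^2)$ \cite{Hoe}.

\subsection{Averaging Two Reflections}

Both of our quantum walks use the following form of the effective spectral gap lemma \cite{LMRSS}.
For subspaces $\cA,\cB$ with orthogonal projectors $\Pi_\cA,\Pi_\cB$, put
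\[
  U=(I-2\Pi_\cB)(I-2\Pi_\cA),\qquad M_k=\frac1k\sum_{j=0}^{k-1}U^j .
\]

\begin{lemma}\label{lem:average}
Let $e$ be a unit vector, and let $\phi$ be orthogonal to $\cA+\cB$.
\begin{enumerate}[(a)]
\item If $\phi\ne0$, then $\|M_ke\|\ge|\langle\phi,e\rangle|/\|\phi\|$.
\item If $e\perp\cB$ and $e=\phi+a+b$ with $a\in\cA$ and $b\in\cB$, then $\|M_ke-\phi\|\le\|a\|/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $U$ and $U^{-1}$ fix $\phi$, so $\langle\phi,M_ke\rangle=\langle\phi,e\rangle$.
This gives (a).
For (b), the vector $e'=e-\phi$ is orthogonal to $\cB$, and $a=e'-b$.
Hence $Ua=-(I-2\Pi_\cB)(e'-b)=-e'-b$, so $(I-U)a=2e'$.
It follows that $M_ke-\phi=M_ke'=(I-U^k)a/(2k)$.
\end{proof}

For $k$ a power of two, the \emph{averaging circuit} prepares a counter in the uniform superposition over $0\le j<k$, applies $U^j$ to $e$, and applies Hadamard gates to the counter.
The component of the final state with counter $0$ is $M_ke$.
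The circuit consists of $O(k)$ blocks, each using $U$ at most once, controlled on the counter.

\section{Refereed Games}\label{sec:referee}

\subsection{Referees and Their Costs}

A referee is a classical program with a quantum workspace, which starts in the state $\ket0$.

\begin{definition}[Referee]\label{def:referee}
A \emph{referee} is a finite rooted tree $\Gamma$ of \emph{histories}, independent of the oracle.
Every history $\gamma$ has a \emph{stake} $\lambda_\gamma>0$ and one of four instructions.
\begin{enumerate}[(i)]
\item \textbf{Apply} a unitary $V_\gamma$, which makes $O(1)$ queries, to the workspace. There is one child.
\item \textbf{Measure} the workspace in the computational basis. There is a child $\gamma_o$ for every outcome $o$.
\item \textbf{Move.} Announce a type $\vee$ or $\wedge$, and offer one or two options. There is a child for each option.
\item \textbf{Stop.} Announce a type $0$ or $1$. There is no child.
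\end{enumerate}
The referee is \emph{efficient} if the workspace and the encodings of histories have polynomial size, and if in polynomial time one can recognise a history and compute its parent, any specified child, the parity of its depth, its instruction (with a circuit for $V_\gamma$), and $\lambda_\gamma^2$ as a rational number.
\end{definition}

Once the oracle is fixed, each history has an unnormalised workspace state $\psi_\gamma$.
At the root it is $\ket0$.
A child of $\gamma$ has the state $V_\gamma\psi_\gamma$, $\ket o\bra o\psi_\gamma$ or $\psi_\gamma$ in cases (i), (ii) and (iii), respectively.
Let $u(\gamma)$ be the sequence of options taken on the way to $\gamma$.
The referee is \emph{faithful} if, whenever $\psi_\gamma\ne0$, a move or stop instruction at $\gamma$ gives the true type and number of children of the node $u(\gamma)$.
Note that $\|\psi_\gamma\|^2$ is the probability that the referee passes through $\gamma$ when the play leads to $u(\gamma)$.

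\begin{definition}[Cost]
A history $\gamma$ \emph{lies over} a certificate $\Sigma$ if $\psi_\gamma\ne0$ and $u(\gamma)\in\Sigma$.
The \emph{cost} of $\Sigma$ is
\[
  \sum_{\gamma\text{ over }\Sigma}\|\psi_\gamma\|^2\lambda_\gamma
  \quad\text{for a $1$-certificate},\qquad
  \sum_{\gamma\text{ over }\Sigma}\|\psi_\gamma\|^2\lambda_\gamma^{-1}
  \quad\text{for a $0$-certificate}.
\]
\end{definition}

\subsection{From a Referee to an Algorithm}

\begin{theorem}\label{thm:compile}
Let $C_0,C_1\ge1$ be given numbers of polynomial bit length.
Suppose that an efficient referee is faithful on a class of trees, and that every tree of value $b$ in the class has a $b$-certificate of cost at most $C_b$.
Then trees in the class can be evaluated with $O(\sqrt{C_0C_1})$ queries, polynomially many gates per query, and polynomially many qubits.
\end{theorem}

\begin{proof}
\emph{The subspaces.}
Add a new root $\bot$ to $\Gamma$, at depth $0$, with the instruction ``apply the identity'' and stake $\lambda_\bot=9C_1$.
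We work in the tensor product of $\mathbb C^\Gamma$ with the workspace, and write vectors as
\[
  \sum_\gamma\sqrt{\lambda_\gamma}\,\ket\gamma\otimes x_\gamma .
\]
Let $H_\gamma$ consist of the vectors supported on $\gamma$ and its children $\gamma'$.
Define the subspace $K_\gamma\subseteq H_\gamma$ by the following conditions.
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Instruction at $\gamma$ & Condition\\
\midrule
apply & $x_{\gamma'}=V_\gamma x_\gamma$\\
measure & $x_{\gamma_o}=\ket o\bra o x_\gamma$ for all $o$\\
move, type $\wedge$ & $x_{\gamma'}=x_\gamma$ for every child $\gamma'$\\
move, type $\vee$ & $x_\gamma=\sum_{\gamma'}x_{\gamma'}$\\
stop, type $0$ & $x_\gamma=0$\\
stop, type $1$ & none\\
\bottomrule
\end{tabular}
\end{center}
Let $N_\gamma$ be the orthogonal complement of $K_\gamma$ in $H_\gamma$.
The spaces $H_\gamma$ for histories of even depth are pairwise orthogonal, and so are those for odd depth.
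Let $\cA$ be the sum of the $N_\gamma$ of even depth, and $\cB$ the sum of those of odd depth.
The vector $e=\ket\bot\otimes\ket0$ is orthogonal to $\cB$.

The algorithm runs the averaging circuit on $e$, where $k$ is the least power of two with $k\ge4\sqrt{1+9C_0C_1}$.
It outputs $1$ if the counter is $0$, which happens with probability $\|M_ke\|^2$.
Let $\Sigma$ be the promised certificate.
Put $y_\gamma=\psi_\gamma$ if $\gamma$ lies over $\Sigma$, and $y_\gamma=0$ otherwise.
In particular $y_\bot=\ket0$, and if $y_\gamma=0$ then $y$ also vanishes at the children of $\gamma$.

\smallskip
\emph{Value $1$.}
By faithfulness and the definition of a $1$-certificate, the choice $x=y$ satisfies every condition in the table.
Hence $\phi=\sum_\gamma\sqrt{\lambda_\gamma}\ket\gamma\otimes y_\gamma$ is orthogonal to $\cA+\cB$.
We have $|\langle\phi,e\rangle|^2=9C_1$ and $\|\phi\|^2\le10C_1$.
By \Cref{lem:average}(a), the output is $1$ with probability at least $9/10$.

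\smallskip
\emph{Value $0$.}
Put $z_\gamma=\lambda_\gamma^{-1/2}\ket\gamma\otimes y_\gamma$ and $\nu_\gamma=z_\gamma-\sum_{\gamma'}z_{\gamma'}$.
The inner product of $\nu_\gamma$ with an element of $K_\gamma$ is
\[
  \langle y_\gamma,x_\gamma\rangle-\sum_{\gamma'}\langle y_{\gamma'},x_{\gamma'}\rangle .
\]
We check that this vanishes, and may assume $y_\gamma\ne0$.
For an apply instruction this is unitarity, and for a measurement it is $\sum_o\ket o\bra o=I$.
At a $\wedge$-move, exactly one child has $y_{\gamma'}=y_\gamma$ and any other has $y_{\gamma'}=0$.
At a $\vee$-move, every child has $y_{\gamma'}=y_\gamma$.
In both cases the condition on $x$ gives the claim.
A stop instruction over $\Sigma$ has type $0$, so $x_\gamma=0$.
Thus $\nu_\gamma\in N_\gamma$.

The sum of all $\nu_\gamma$ telescopes to $z_\bot=e/\sqrt{\lambda_\bot}$.
Therefore $e=a+b$, where $b\in\cB$ and $a$ is $\sqrt{\lambda_\bot}$ times the sum of the $\nu_\gamma$ of even depth.
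Each $z_\gamma$ occurs exactly once in that sum, so
\[
  \|a\|^2=\lambda_\bot\sum_\gamma\|z_\gamma\|^2\le1+9C_0C_1 .
\]
By \Cref{lem:average}(b) with $\phi=0$, the output is $1$ with probability at most $1/16$.

\smallskip
\emph{Implementation.}
Each of $I-2\Pi_\cA$ and $I-2\Pi_\cB$ acts on the spaces $H_\gamma$ of the corresponding parity as the reflection about $K_\gamma$, and elsewhere as the identity.
By efficiency, we can reversibly rewrite a history as the history $\gamma$ of that parity together with a \emph{slot}, which is either ``self'' or the index of a child.
For a move or stop instruction, the reflection is an explicit unitary on at most three slots.
For a measurement, controlled on the workspace holding $o$, it reflects the slot about $\sqrt{\lambda_\gamma}\ket{\mathrm{self}}+\sqrt{\lambda_{\gamma_o}}\ket o$.
For an apply instruction, we apply $V_\gamma^{-1}$ in the child slot, reflect the slot about $\sqrt{\lambda_\gamma}\ket{\mathrm{self}}+\sqrt{\lambda_{\gamma'}}\ket{\mathrm{child}}$, and apply $V_\gamma$ in the child slot.
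A universal circuit does this for all $\gamma$ at once, with $O(1)$ queries and polynomially many gates.
\end{proof}

\section{A Referee for Unknown Trees}\label{sec:construction}

Throughout this section $\cT$ is $(W,R)$-bounded, and
\[
  L=\lceil\log W\rceil,\qquad \delta=\frac1{48L},\qquad \rho=\frac1{200LW}.
\]
After each measurement the referee resets the workspace to $\ket0$, which takes one instruction.
It can therefore read the record of a node with $O(1)$ instructions.

\subsection{The Node Sampler}

The sampler projects onto the stationary state of a walk on $\cT_v$ with one extra node $\star$ attached.
Closely related walks are used for size estimation in \cite{AK} and for sampling in \cite{AP}.

\begin{lemma}\label{lem:sample}
Let $v$ be a node, $s=s(v)$, $B\ge1$ and $0<\eta<1$.
There is an experiment $\textsc{Sample}(v,B,\eta)$ of $O(\sqrt{BR}/\eta)$ instructions whose outcome is $\star$, a node of $\cT_v$, or failure.
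Every event has probability within $\eta$ of its probability under the distribution
\[
  P_B(\star)=\frac{B^2}{(B+s)^2},\qquad
  P_B(u)=\frac{B\,w(u)}{(B+s)^2},\qquad
  P_B(\mathrm{failure})=\frac s{B+s}.
\]
\end{lemma}

\begin{proof}
Make $\star$ the parent of $v$, with $w(\star)=B$.
For $u\in\cT_v$ with parent $p$, let
\[
  d_u=\frac{\ket u}{\sqrt{w(u)}}-\frac{\ket p}{\sqrt{w(p)}} .
\]
Let $\cA$ be spanned by the $d_u$ for which $p$ has even distance from $\star$, and $\cB$ by the others.
Each of the two reflections acts, for every $p$ of the corresponding parity, on the span of $p$ and its children, as the reflection about the vector with coordinates $\sqrt{w(\cdot)}$.
The position of a child can be computed or erased by querying its parent, so each reflection takes $O(1)$ queries.

The vector $e=\ket\star$ is orthogonal to $\cB$, and
\[
  \phi=\frac{\sqrt B}{B+s}\sum_{z\in\cT_v\cup\{\star\}}\sqrt{w(z)}\,\ket z
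\]
is orthogonal to every $d_u$.
Comparing coordinates gives
\[
  e-\phi=\sum_{u\in\cT_v}c_ud_u,\qquad c_u=-\frac{\sqrt B\,s(u)}{B+s}.
\]
Let $a$ be the part of this sum over the generators of $\cA$.
Its coordinate at $\star$ is $s/(B+s)\le1$.
Its coordinate at $u$ is either $c_u/\sqrt{w(u)}$ or $-\sum_{u'}c_{u'}/\sqrt{w(u)}$, summed over the children of $u$.
In both cases the absolute value is at most $|c_u|/\sqrt{w(u)}$.
Now
\[
  \sum_{u\in\cT_v}\frac{s(u)^2}{w(u)}
  \le s\sum_{u\in\cT_v}\frac{s(u)}{w(u)}
  =s\sum_{z\in\cT_v}w(z)\sum_{u\in\cT_v:\,z\in\cT_u}\frac1{w(u)}
  \le s^2R,
\]
and so $\|a\|^2\le1+BR$.

Run the averaging circuit with the least power of two $k\ge2\sqrt{1+BR}/\eta$, and measure.
Report failure if the counter is not $0$, and otherwise report the node observed.
By \Cref{lem:average}(b), $g=M_ke$ satisfies $\|g-\phi\|\le\eta/2$.
Both vectors have norm at most $1$, so Cauchy--Schwarz gives $\sum_z\bigl||g_z|^2-|\phi_z|^2\bigr|\le\eta$.
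Since $|\phi_z|^2=P_B(z)$, the claim follows for events that exclude failure.
The remaining events are their complements.
\end{proof}

\subsection{Surveying a Subtree}

The survey first finds the scale of $s(v)$ and then draws an accurate sample.
Below, $c$ is a sufficiently large absolute integer constant.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsc{Survey}$(v)$}\label{alg:survey}
\KwOut{A nonnegative function $\hw$ on $\cT_v$ and its total $\hs$}
\textbf{/* Stage 1: find the scale */}\;
\For{$B=1,2,4,\ldots,2^L$}{
  run $\textsc{Sample}(v,B,1/40)$ independently $cL$ times\;
  \lIf{at least a sixth of the outcomes are $\star$, or $B=2^L$}{\textbf{break}}
}
\textbf{/* Stage 2: sample at that scale */}\;
$\eta\gets\delta/120$\;
run $\textsc{Sample}(v,B,\eta)$ independently $cL/\eta^2$ times; let $N_z$ count the outcome $z$\;
\lIf{$N_\star>0$}{$\hw(u)\gets BN_u/N_\star$ for $u\in\cT_v$, and $\hs\gets\sum_u\hw(u)$}
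\lIf{$N_\star=0$ or $\hs\notin[1/2,2W]$}{$\hw\gets$ the unit mass at $v$, and $\hs\gets1$}
\Return $(\hw,\hs)$\;
\end{algorithm}

\medskip
The function $\hw$ is stored as a list of $O(L^3)$ nodes, and we put $\hw(A)=\sum_{u\in A}\hw(u)$.
Write $s=s(v)$.
Since $1\le s\le W$, every run satisfies
\begin{equation}\label{eq:always}
  \frac1{2W}\le\frac{\hs}{s}\le2W,\qquad \frac Bs\le2W .
\end{equation}

For $u\in\cT_v$, consider the proper ancestors of $u$ in $\cT_v$.
Each has at most one child off the path to $u$.
Let $F_\wedge(u)$ be the union of the subtrees at these children, taken over the ancestors of type $\wedge$, and define $F_\vee(u)$ likewise.
The sets $\cT_u$, $F_\wedge(u)$ and $F_\vee(u)$ for $u\in\cT_v$ are the \emph{test sets}.
There are at most $3W$ of them.

\begin{definition}[Accurate survey]
A run of \textsc{Survey}$(v)$ is \emph{accurate} if the final $B$ satisfies $s/2<B<2s$, and $|\hw(A)-w(A)|\le\delta s$ for every test set $A$.
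\end{definition}

In particular, an accurate survey has $|\hs-s|\le\delta s$.

\begin{lemma}\label{lem:survey}
A survey is accurate with probability at least $1-\rho$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality and \Cref{lem:sample}, with probability at least $1-\rho/2$ the frequency of $\star$ is within $1/20$ of $P_B(\star)$ in every round of Stage~1.
If $B\le s/2$, the frequency is then at most $1/9+1/20<1/6$.
If $B\ge s$, it is at least $1/4-1/20>1/6$.
As $2^L\ge s$, the loop ends with $s/2<B<2s$.

Fix such a $B$.
With probability at least $1-\rho/2$, the Stage~2 frequencies of $\star$ and of all test sets are within $2\eta$ of their probabilities under $P_B$.
Let $p=P_B(\star)$ and $q=P_B(A)$, with observed frequencies $\hat p$ and $\hat q$.
Then $q/p=w(A)/B\le2$ and $\hat p\ge1/9-2\eta\ge1/10$.
Hence
\[
  \Bigl|B\,\frac{\hat q}{\hat p}-w(A)\Bigr|
  \le\frac B{\hat p}\Bigl(|\hat q-q|+\frac qp\,|\hat p-p|\Bigr)
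  \le60\eta B\le\delta s .
\]
Taking $A=\cT_v$ shows that the estimate is not replaced by the unit mass.
\end{proof}

\subsection{Cutting the Rectangle}

The referee works in \emph{phases}.
A phase starts at a node $v$ with one prescribed side, either a width $X$ or a height $Y$.
Its \emph{ideal rectangle} has the prescribed side and area $s(v)$.
We denote its width and height by $X^*$ and $Y^*$, so that $X^*Y^*=s(v)$.
For $B>0$ put
\[
  \lambda(B)=
  \begin{cases}
    X/\sqrt B & \text{if the width $X$ is prescribed},\\
    \sqrt B/Y & \text{if the height $Y$ is prescribed}.
  \end{cases}
\]
This is the square root of the ratio of width to height that the rectangle would have if its area were $B$.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{\textsc{Phase}$(v,\text{prescribed side})$}\label{alg:phase}
at stake $\lambda(1)$: read the record of $v$, and if $v$ is a leaf, \textbf{stop} with its type\;
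$(\hw,\hs)\gets\textsc{Survey}(v)$, at stake $\lambda(B)$ for the current value of $B$\;
let $(X_0,Y_0)$ have the prescribed side and satisfy $X_0Y_0=\hs$; put $v_0\gets v$\;
\For{$j=0,1,2,\ldots$, at stake $\lambda(\hs)$}{
  $v_{j+1}\gets$ the first child $u$ of $v_j$ that maximises $\hw(\cT_u)$\;
  $h_j\gets$ the other child, if any; $\hh_j\gets\hw(\cT_{h_j})$, or $0$ if there is none\;
  \lIf{$v_j$ has type $\wedge$}{$(X_{j+1},Y_{j+1})\gets(X_j-\hh_j/Y_j,\;Y_j)$}
  \lElse{$(X_{j+1},Y_{j+1})\gets(X_j,\;Y_j-\hh_j/X_j)$}
  \textbf{move}, announcing the type of $v_j$ and offering its children\;
  \If{$h_j$ is chosen}{
    \lIf{$v_j$ has type $\wedge$}{go to \textsc{Phase}$(h_j,\text{height }Y_j)$}
    \lElse{go to \textsc{Phase}$(h_j,\text{width }X_j)$}
  }
  read the record of $v_{j+1}$\;
  \lIf{$v_{j+1}$ is a leaf or $\hw(\cT_{v_{j+1}})\le\hs/2$}{go to \textsc{Phase}$(v_{j+1},\text{width }X_{j+1})$}
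}
\end{algorithm}

\medskip
Fix an internal node $v$ and the outcome of its survey, and write $s=s(v)$.
The \emph{spine} $v_0,\ldots,v_m$ is the path followed in this phase if no $h_j$ is chosen.
The \emph{successors} of the phase are the phases that it may start, at the nodes $h_j$ with $j<m$ and at $v_m$.
We put $s(h_j)=0$ if $h_j$ does not exist.

\begin{lemma}\label{lem:geometry}
For every outcome of the survey, the sequences $(X_j)$ and $(Y_j)$ are nonincreasing, and for $0\le j\le m$,
\[
  X_jY_j\ge\hw(\cT_{v_j}),\qquad X_j\ge X_0/4,\qquad Y_j\ge Y_0/4 .
\]
If the survey is accurate, every successor starts at a leaf or at a node $u$ with $s(u)\le2s/3$.
\end{lemma}

\begin{proof}
Step $j$ subtracts $\hh_j$ from the product $X_jY_j$, and $\hw(\cT_{v_{j+1}})\le\hw(\cT_{v_j})-\hh_j$.
This gives the first inequality by induction.
For $j<m$ we have $\hw(\cT_{v_j})>\hs/2$ and $\hh_j\le\hw(\cT_{v_j})/2$, and therefore
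\[
  X_{j+1}Y_{j+1}\ge\hw(\cT_{v_j})-\hh_j>\hs/4=X_0Y_0/4 .
\]
Each step leaves one side unchanged and does not increase the other.
So both sides stay positive, and neither falls below a quarter of its initial value.

A successor that does not start at a leaf starts at a node $u$ with $\hw(\cT_u)\le\hs/2$.
If the survey is accurate, then $s(u)\le(1+\delta)s/2+\delta s\le2s/3$.
\end{proof}

The next lemma shows that the successors almost fit into the rectangle, although the individual estimates $\hh_j$ may be useless.

\begin{lemma}[Packing]\label{lem:packing}
Let $\Sigma$ be a $b$-certificate of $\cT_v$, and consider the successors that start at nodes of $\Sigma$.
If $b=1$, their ideal widths sum to at most $\kappa X^*$.
If $b=0$, their ideal heights sum to at most $\kappa Y^*$.
Here $\kappa=1+16\delta$ if the survey is accurate, and $\kappa=10W$ otherwise.
\end{lemma}

\begin{proof}
Let $v_i$ be the last node of the spine in $\Sigma$.
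Let $J_\wedge$ and $J_\vee$ be the sets of indices $j<i$ for which $v_j$ has type $\wedge$ and $\vee$, respectively.

\smallskip
\emph{The two sums.}
A $1$-certificate contains every existing $h_j$ with $j\in J_\wedge$, and none with $j\in J_\vee$.
The phase at such an $h_j$ has ideal width $s(h_j)/Y_j$.
There is exactly one further successor in $\Sigma$.
It starts at $v_m$ if $i=m$, and otherwise at the child $h_i$ of the $\vee$-node $v_i$.
In both cases its prescribed width is $X_i$.
The ideal widths thus sum to
\begin{equation}\label{eq:widths}
  X_i+\sum_{j\in J_\wedge}\frac{s(h_j)}{Y_j}
  =X_0+\sum_{j\in J_\wedge}\frac{s(h_j)-\hh_j}{Y_j}.
\end{equation}
In the same way, the ideal heights for a $0$-certificate sum to
\begin{equation}\label{eq:heights}
  Y'+\sum_{j\in J_\vee}\frac{s(h_j)}{X_j}
  =Y_0+(Y'-Y_i)+\sum_{j\in J_\vee}\frac{s(h_j)-\hh_j}{X_j},
\end{equation}
where $Y'=Y_i$ if $i<m$, and $Y'=s(v_m)/X_m$ if $i=m$.

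\smallskip
\emph{Any survey.}
The subtrees of the successors are disjoint.
By \Cref{lem:geometry}, the left-hand sides of \eqref{eq:widths} and \eqref{eq:heights} are at most $X_0+4s/Y_0$ and $Y_0+4s/X_0$.
Each of the ratios $X_0/X^*$ and $Y_0/Y^*$ equals $1$ or $\hs/s$.
Now \eqref{eq:always} and $s=X^*Y^*$ give the claim with $\kappa=10W$.

\smallskip
\emph{Accurate survey.}
For $0\le t\le i$, the partial sum
\[
  E_t=\sum_{j\in J_\wedge,\ j<t}\bigl(s(h_j)-\hh_j\bigr)=w(F_\wedge(v_t))-\hw(F_\wedge(v_t))
\]
has absolute value at most $\delta s$.
The sequence $1/Y_j$ is nondecreasing and at most $4/Y_0$.
Summation by parts gives
\[
  \sum_{j\in J_\wedge}\frac{s(h_j)-\hh_j}{Y_j}
  =\frac{E_i}{Y_i}-\sum_{t=1}^{i}E_t\Bigl(\frac1{Y_t}-\frac1{Y_{t-1}}\Bigr)
  \le\frac{8\delta s}{Y_0}.
\]
Using the test sets $F_\vee(v_t)$, the last sum in \eqref{eq:heights} is likewise at most $8\delta s/X_0$.
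Moreover, $s(v_m)\le\hw(\cT_{v_m})+\delta s\le X_mY_m+\delta s$, so $Y'-Y_i\le4\delta s/X_0$.
Since $X_0Y_0=\hs\ge(1-\delta)s$, the sums \eqref{eq:widths} and \eqref{eq:heights} exceed $X_0$ and $Y_0$, respectively, by a factor of at most $1+12\delta/(1-\delta)$.
Finally, $X_0\le(1+\delta)X^*$ and $Y_0\le(1+\delta)Y^*$, and the product of the two factors is at most $1+16\delta$ because $\delta\le1/48$.
\end{proof}

\subsection{A General Algorithm with $\widetilde O(\sqrt{WR})$ Queries}\label{sec:total}

We \emph{normalise} the costs in a phase by dividing by $X^*$ for a $1$-certificate, and by $Y^*$ for a $0$-certificate.
The \emph{own instructions} of a phase are those executed before a successor starts.

\begin{lemma}\label{lem:own}
There is a number $Q=O(\sqrt R\,L^4)$ such that the own instructions of a phase have normalised cost at most $Q$ if $v$ is a leaf or the survey is accurate, and at most $QW$ for every outcome of the survey.
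\end{lemma}

\begin{proof}
The numbers $\lambda(B)/X^*$ and $\lambda(B)^{-1}/Y^*$ are $1/\sqrt B$ and $\sqrt B/s$ in some order.
One instruction at stake $\lambda(B)$ therefore has normalised cost at most
\[
  B^{-1/2}\max\{1,B/s\}.
\]
Reading the record of $v$, and stopping at a leaf, cost $O(1)$.
Each of the at most $L+1$ rounds of Stage~1 has $O(L\sqrt{BR})$ instructions, and Stage~2 has $O(L^4\sqrt{BR})$.
So the survey costs $O(\sqrt R\,L^4)\max\{1,B/s\}$, where $B$ is the final value.

By Cauchy--Schwarz, the spine satisfies
\[
  (m+1)^2\le\sum_{j=0}^m w(v_j)\cdot\sum_{j=0}^m\frac1{w(v_j)}\le sR .
\]
It takes $O(m+1)$ instructions at stake $\lambda(\hs)$, which cost $O(\sqrt R)\max\{\sqrt{s/\hs},\sqrt{\hs/s}\}$.
Both maxima are at most $2$ for an accurate survey, and at most $2W$ in general by \eqref{eq:always}.
\end{proof}

For a node $v$, regard \textsc{Phase}$(v,\cdot)$, together with all later phases, as a referee for $\cT_v$.
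Let $K(v)$ be the largest normalised cost of a certificate of $\cT_v$, over both kinds of prescribed side.
The numerical value of the side is irrelevant.
Indeed, multiplying a prescribed width by $t$, or dividing a prescribed height by $t$, multiplies all later stakes and $X^*$ by $t$, divides $Y^*$ by $t$, and changes no probabilities.
Hence $K(v)$ is finite.
Put $K_{\max}=\max_vK(v)$.

\begin{lemma}\label{lem:total}
$K_{\max}\le36LQ$.
\end{lemma}

\begin{proof}
For a leaf, $K(v)\le Q$.
For an internal node $v$, let $K'(v)$ be the maximum of $K(u)$ over the nodes $u\in\cT_v$ that are leaves or satisfy $s(u)\le2s(v)/3$.

Fix a certificate $\Sigma$ of $\cT_v$ and condition on the outcome of the survey.
Each successor starts with a fresh workspace, and if it starts at $u\in\Sigma$, then $\Sigma\cap\cT_u$ is a certificate of $\cT_u$.
Its contribution to the cost of $\Sigma$ is thus at most $K(u)$ times its ideal width or height, according to the value of $\cT_v$.
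By \Cref{lem:geometry,lem:packing,lem:own}, the conditional normalised cost is at most $Q+(1+16\delta)K'(v)$ if the survey is accurate, and at most $QW+10WK_{\max}$ otherwise.
By \Cref{lem:survey} and the choice of $\rho$ and $\delta$,
\[
  K(v)\le2Q+\frac{K_{\max}}{20L}+\Bigl(1+\frac1{3L}\Bigr)K'(v).
\]

Iterate this inequality, passing each time to a node that attains $K'$.
The weights $s(\cdot)$ of the internal nodes met lie in $[2,W]$, and each is at most $2/3$ of the one before.
So the chain has at most $3L$ nodes, including the final leaf.
Since $(1+1/(3L))^{3L}<3$, we obtain
\[
  K_{\max}\le9L\Bigl(2Q+\frac{K_{\max}}{20L}\Bigr)\le18LQ+\frac{K_{\max}}2 .
\]
The claim follows because $K_{\max}$ is finite.
\end{proof}

\begin{theorem}\label{thm:main}
Given $W$, $R$ and $n$, a $(W,R)$-bounded game tree of depth at most $n$ can be evaluated with
\[
  \boxed{O\bigl(\sqrt{WR}\,\log^5W\bigr)}
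\]
quantum queries, using $\poly(n,\ell)$ gates per query and $\poly(n,\ell)$ qubits.
\end{theorem}

\begin{proof}
\emph{Correctness and queries.}
Take the referee that starts \textsc{Phase} at the root with width $1$.
It is faithful, because it announces only records that it has read.
Its ideal rectangle has width $1$ and height $w(\cT)\le W$.
By \Cref{lem:total}, we may apply \Cref{thm:compile} with $C_1=\lceil36LQ\rceil$ and $C_0=\lceil W\rceil C_1$.
Then $\sqrt{C_0C_1}=O(\sqrt{WR}\,L^5)$.

\emph{Efficiency.}
Encode a history by its list of moves and measurement outcomes, together with the number of instructions executed since the last of these.
The referee stops arbitrarily if it meets a malformed outcome or would exceed $n$ moves; such histories have $\psi_\gamma=0$.
A play has at most $n+1$ phases, each with $O(L^3+n)$ measurements, so the encoding has polynomial length.
Each update of a side multiplies it by a ratio of two numbers of the form $\hs-\sum_{i<j}\hh_i$.
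Every side is therefore a product of $O(n)$ rationals of polynomial length.
The instructions between consecutive measurements and moves are $O(1)$ single steps and the blocks of at most one averaging circuit, and these can be indexed directly.
Replaying the list thus yields all the data in \Cref{def:referee} in polynomial time.
\end{proof}

\section{Applications}\label{sec:apps}

Each application chooses weights that can be computed locally and invokes \Cref{thm:main}.

\subsection{Trees of Arbitrary Degree}\label{sec:degree}

In the model of \cite{AK}, the tree has no weights.
One query returns the type and the number of children of a position, and another returns its $i$-th child.

\begin{theorem}\label{thm:unweighted}
In this model, given $T\ge2$ and $n$, an AND-OR tree with at most $T$ nodes and depth at most $n$ can be evaluated with
\[
  \boxed{O\bigl(\sqrt{Tn}\,\log^5T\bigr)}
\]
quantum queries, using $\poly(n,\ell,\log T)$ gates per query and $\poly(n,\ell,\log T)$ qubits.
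\end{theorem}

\begin{proof}
Give weight $1$ to the nodes with at most one child.
Replace a node with $d\ge2$ children by a binary tree of nodes of the same type, each standing for an interval of its children.
An interval of length $k\ge2$ has weight $\lceil\sqrt k\rceil$ and splits into intervals of lengths $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$.
An interval of length $1$ is the child itself.

Level $i$ of this gadget exists only if $2^i<d$, and it has at most $2^i$ nodes, each of weight $O(\sqrt{d/2^i})$.
So the gadget has total weight $O(d)$.
Along a path through it, the lengths shrink by a factor of at least $3/2$, so the reciprocal weights sum to $O(1)$.
The new tree has the same value, has depth $O(n\log T)$, and is $(O(T),O(n))$-bounded.
Each of its records is computed with $O(1)$ queries.
\end{proof}

\begin{remark}[Unknown size]\label{rem:unknown}
The bound $W$, and hence $T$, need not be given.
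Run Stage~1 of \Cref{alg:survey} at the root with no upper limit, using $c(j+1)$ samples when $B=2^j$.
The failure probabilities sum to at most $1/100$.
Outside this event, the loop ends with $w(\cT)/2<B<2w(\cT)$, within the query bound of \Cref{thm:main}, and we take $W=2B$.
\end{remark}

\subsection{Average Depth and Unknown Computation Times}\label{sec:times}

Weights that grow linearly along a path are standard in variable-time search \cite{Jef,Vih}.
They now apply to games as well.

\begin{corollary}
A binary AND-OR tree with $\sum_u(1+\operatorname{depth}(u))\le\Lambda$ can be evaluated with $\widetilde O(\sqrt\Lambda)$ queries.
\end{corollary}

\begin{proof}
Record the depth in the position and put $w(u)=1+\operatorname{depth}(u)$.
The tree is $(\Lambda,1+\ln\Lambda)$-bounded.
\end{proof}

\begin{corollary}
Consider a binary AND-OR tree of depth at most $D\ge1$, in which the type and the children of a node $u$ are produced by a deterministic procedure with an unknown number $t_u\ge1$ of steps.
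Suppose that one query performs one step, and that $\sum_ut_u^2\le S$.
Then the tree can be evaluated with $\widetilde O(\sqrt{DS})$ queries.
\end{corollary}

\begin{proof}
Replace $u$ by the path of the $t_u$ configurations of its procedure, with weights $1,2,\ldots,t_u$.
The last node has the type and the children of $u$, and the others are $\vee$-nodes with one child.
The new tree is $(S,(D+1)(1+\ln S))$-bounded.
\end{proof}

\subsection{Minimax Values and Quantified Formulas}

Minimax trees of known shape were treated by Cleve, Gavinsky and Yonge-Mallo \cite{CGY}.
For integer payoffs, the usual threshold reduction suffices.

\begin{corollary}
For a minimax tree of unknown shape with at most $T$ nodes, depth at most $n$ and payoffs in $\{0,\ldots,M\}$, where $M\ge2$, the value and an optimal first move can be found with $\widetilde O(\sqrt{Tn}\log M)$ queries.
\end{corollary}

\begin{proof}
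To test whether the value is at least $\theta$, replace $\max$ by $\vee$, $\min$ by $\wedge$, and each payoff by its comparison with $\theta$.
Binary search on $\theta$ finds the value.
A second binary search, which restricts the root to an interval of its children, finds a move attaining it.
This takes $r=O(\log(MT))$ calls to \Cref{thm:unweighted}, each repeated $O(\log r)$ times to reduce the error.
\end{proof}

\begin{corollary}
Fix a deterministic polynomial-time rule that, given a quantified Boolean formula $\Phi$ and the decisions made so far, either returns the truth value of the residual formula or selects an unassigned variable from its outermost quantifier block.
If the full branching tree of this rule has $T$ nodes, then $\Phi$ can be decided, with probability at least $2/3$, in quantum time $\sqrt T\poly(|\Phi|)$ and space $\poly(|\Phi|)$.
\end{corollary}

\begin{proof}
Positions are lists of decisions, and a query is a circuit of size $\poly(|\Phi|)$.
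Both the depth and $\log T$ are $O(|\Phi|)$.
Apply \Cref{thm:unweighted} and \Cref{rem:unknown}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In both constructions, positions are simply sequences of moves, and each record depends on at most one bit of a hidden string $x$.
A query to the tree can thus be simulated by two queries to $x$.

\subsection{Tightness}

The dependence on the depth is already needed for search.
The hard instance is the familiar bundle of long paths \cite{AA}; we include a proof for our oracle model.

\begin{theorem}\label{thm:lower}
If $2\log T\le n\le T/2$, then evaluating binary AND-OR trees with at most $T$ nodes and depth at most $n$ requires $\Omega(\sqrt{Tn})$ quantum queries.
\end{theorem}

\begin{proof}
Let $m=\lfloor n/2\rfloor$, $k=\lfloor T/(2m+2)\rfloor$ and $x\in\{0,1\}^{k\times m}$.
A balanced tree of $\vee$-nodes selects a row $i$.
Below it are positions $(i,\sigma)$, where $\sigma$ is a binary string of length $j\le m$.
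If $j\ge1$ and $\sigma_j\ne x_{ij}$, the position is a leaf of type $0$.
Otherwise, if $j=m$, it is a leaf whose type is the parity of $\sigma$.
In the remaining case it is a $\vee$-node with successors $(i,\sigma0)$ and $(i,\sigma1)$.
The tree has at most $k(2m+2)\le T$ nodes and depth at most $\lceil\log k\rceil+m\le n$.
Its value is $1$ exactly when some row of $x$ has odd parity.

We use the adversary theorem of Ambainis \cite{Amb} in the following form.
Given nonempty sets of $0$-inputs and $1$-inputs in which every $0$-input has at least $\alpha$ neighbours at Hamming distance one in the other set, and every $1$-input has at least $\beta$, any quantum algorithm needs $\Omega(\sqrt{\alpha\beta})$ queries.
Take the matrices with no odd row and those with exactly one.
Then $\alpha=km$ and $\beta=m$, and $\sqrt{\alpha\beta}=\Omega(\sqrt{Tn})$.
\end{proof}

\subsection{No Uniform Speed-up over Alpha--Beta Pruning}\label{sec:pruning}

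On an AND-OR tree, alpha--beta search \cite{KM} evaluates the children of a node from left to right, and stops as soon as the value of the node is determined.
If all internal nodes have type $\vee$ and this search visits $C$ nodes, then $\widetilde O(\sqrt C\,n^{3/2})$ quantum queries suffice \cite{AK}.
With two players, nothing of this kind is possible.

\begin{theorem}\label{thm:alphabeta}
For every $\varepsilon>0$ and infinitely many $C$, there is a family of binary AND-OR trees of depth $O_\varepsilon(\log C)$, all of the same shape, such that alpha--beta search visits at most $C$ nodes of each tree, while evaluating the trees of the family requires $\Omega(C^{1-\varepsilon})$ quantum queries.
\end{theorem}

\begin{proof}
Fix an integer $k\ge2$ with $\log(2k)\ge1/\varepsilon$.
For $x\in\{0,1\}^{k^t}$ and a bit $b$, we define a tree $P_t(x,b)$ whose value is $b$ plus the parity of $x$, modulo $2$.
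The tree $P_0(x,b)$ is a leaf of type $b\oplus x$.
For $t\ge1$, split $x$ into equal blocks $x^1,\ldots,x^k$.
Let $G_{k+1}(b)$ be a leaf of type $b$, put
\[
  G_j(b)=\bigl(P_{t-1}(x^j,0)\wedge G_{j+1}(b\oplus1)\bigr)\ \vee\ \bigl(P_{t-1}(x^j,1)\wedge G_{j+1}(b)\bigr)
  \qquad(1\le j\le k),
\]
and let $P_t(x,b)=G_1(b)$.
Exactly one of the two guards $P_{t-1}(x^j,\cdot)$ is true, and it is the first one precisely when $x^j$ is odd.
So the value is as claimed.
The shape does not depend on $x$, and the depth is at most $2kt$.

A false guard cuts off the subtree to its right.
Within $G_j(b)$, the search therefore visits at most three gates, the two guards, and one copy of $G_{j+1}$.
If $c_t$ is the largest number of nodes visited in a tree $P_t(x,b)$, then $c_0=1$ and $c_t\le k(2c_{t-1}+3)+1$.
As $k\ge2$, this gives $c_t+3\le2k(c_{t-1}+3)$, and hence $c_t\le C:=4(2k)^t$.
In particular the depth is at most $2k\log C$.

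The parity of $N$ bits requires $\Omega(N)$ quantum queries \cite{BBCMW}.
So the number of queries needed to evaluate the trees $P_t(x,0)$ is at least a constant times
\[
  k^t=(C/4)^{1-1/\log(2k)}\ge(C/4)^{1-\varepsilon}.\qedhere
\]
\end{proof}

\section{Conclusion}

Up to polylogarithmic factors, a quantum computer evaluates a game tree of unknown shape with as few queries as it needs to search one.
The subtree sizes on which formula evaluation depends can be estimated as the play descends, one path at a time, and errors in the estimates are paid for only in expectation.

Two questions remain.
We have not optimised the factor $\log^5T$, and we do not know whether $O(\sqrt{Tn})$ queries suffice.
Also, the ratio of the depth to $\log C$ in \Cref{thm:alphabeta} grows as $\varepsilon$ decreases.
It would be interesting to find the best quantum exponent relative to alpha--beta search when that ratio is fixed.

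\end{document}
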